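\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\title[A Short Proof of the Schoen--Yau--Schick Obstruction]{A Short Proof of the Schoen--Yau--Schick Obstruction in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jia's theorem that a closed Schoen--Yau--Schick manifold of any dimension carries no metric of positive scalar curvature. Each step of the descent takes place in a compact region and keeps the induced metric. The singular set of a $\mu$-bubble is discarded as soon as it appears: near each of its points, we make one of the remaining mean curvature functions infinite. An explicit weight pays for this change, and the only fact used about the singular set is the classical bound on its Hausdorff dimension.
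\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The sphere is the only closed connected oriented surface with a metric of positive curvature. Schoen and Yau \cite{SY79} turned this fact into an obstruction in higher dimensions by passing positive scalar curvature down a chain of stable minimal hypersurfaces. For $n\le7$, their argument, in the form given by Schick \cite{Sch98}, shows that if a closed connected oriented $n$-manifold has positive scalar curvature, then every cup product of $n-2$ integral classes of degree one is dual to a spherical class. A manifold for which this conclusion fails is called a Schoen--Yau--Schick (SYS) manifold.

For $n\ge8$ the hypersurfaces can be singular. Schoen and Yau \cite{SY17} approached this problem through minimal slicings. A more recent method sends the singular set to infinity by a conformal change. It was developed for the positive mass theorem in \cite{BHHSZ26,BW26} and for enlargeable manifolds by Bi--Zhu \cite{BZ26}. Building on \cite{BZ26}, Jia \cite{Jia26} proved the following theorem, of which we give a simpler proof.

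\begin{theorem}\label{thm:main}
No closed SYS manifold of dimension $n\ge3$ carries a metric of positive scalar curvature.
\end{theorem}

As in \cite{Jia26}, it is deduced from a statement about proper maps.

\begin{theorem}\label{thm:proper}
Let $X^n$, $n\ge2$, be an oriented Riemannian manifold without boundary whose scalar curvature satisfies $R_X\ge\sigma>0$. Let $\Phi:X\to\R^{n-2}$ be smooth and proper, with $|d\Phi|$ bounded. Then the class in $H_2(X;\Z)$ of a regular fibre of $\Phi$ is represented by a finite disjoint union of embedded spheres.
\end{theorem}

In particular, a cohomology class that vanishes on spheres also vanishes on the fibre, so Theorem~\ref{thm:proper} contains \cite[Theorem 1.2]{Jia26}.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:proper}]
Let $M^n$ be closed, connected and oriented, with $R_M>0$, and let $\alpha_1,\dots,\alpha_{n-2}\in H^1(M;\Z)$. Represent these classes by the coordinates of a smooth map $\Theta:M\to\R^{n-2}/\Z^{n-2}$. Up to sign, a regular fibre of $\Theta$ represents $z=[M]\frown(\alpha_1\smile\cdots\smile\alpha_{n-2})$. Give the covering
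\[
X=\{(x,y)\in M\times\R^{n-2}:\Theta(x)=y\bmod\Z^{n-2}\}
\]
the lifted metric. The map $\Phi(x,y)=y$ is proper and has bounded differential, and its regular fibres project diffeomorphically onto those of $\Theta$. By Theorem~\ref{thm:proper}, $z$ is a sum of classes of maps $S^2\to M$. Since $M$ is connected, $z$ lies in the image of $\pi_2(M)$. Thus $M$ is not SYS.
\end{proof}

To prove Theorem~\ref{thm:proper}, we turn the coordinates of $\Phi$ into functions $h_1,\dots,h_{n-2}$ with values in $[-\infty,\infty]$. Only a neighborhood of the region where all of them are finite will matter. The last function, truncated, prescribes the mean curvature of a bubble. A generic common level set of the other functions misses the singular set of this bubble, and after a small shift it is their common zero set. At each singular point, then, some $h_i$ is nonzero. We increase $|h_i|$ to infinity near that point, which does not change the zero set. An explicit weight compensates for the gradient this creates (Proposition~\ref{prop:shields}). We can then delete a neighborhood of the singular set and repeat.

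The proof in \cite{Jia26} carries the singular sets through the whole descent. It makes the regular part complete by the conformal blow-up of \cite{BZ26}, which rests on Poincar\'e inequalities and packing estimates for the singular hypersurface. It then constructs bubbles in noncompact bands and compares fibres by slicing currents. None of these steps occurs below, and neither does cohomology with finite coefficients. Besides textbook material, we use the interior regularity theorem for minimizing boundaries (Theorem~\ref{thm:regularity}) and, for convenience, Nash's theorem that every Riemannian manifold embeds isometrically in some $\R^q$ \cite{Nas56}. We do not treat the band inequality in the appendix of \cite{Jia26}.

Several ideas come from earlier work. Descent by $\mu$-bubbles along the coordinates of a cube is due to Gromov \cite{Gro23}; see also \cite{GZ21,CL24}. Hiding a region behind an infinite prescribed mean curvature is the shielding principle of Lesourd--Unger--Yau \cite{LUY24}. Brendle--Wang \cite{BW26} obtain their conformal factor by restricting an ambient function to the bubble, and we obtain our weight in the same way. The closest work in method is Bi's note \cite{Bi26}, which grew out of \cite{OAI26} and proves the weighted cube inequality by a descent based on blow-up of the prescribed mean curvature. We claim no priority for that strategy. We know these two preprints only from abstracts and excerpts, and they may contain statements close to Proposition~\ref{prop:shields}. No result from them is used.

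\section{Preliminaries}

Manifolds are smooth and have no boundary unless one is mentioned. They need not be connected or complete. A \emph{compact domain} is a compact submanifold of codimension zero with smooth, possibly empty, boundary. We write $\dim_\HH$ for Hausdorff dimension, with $\dim_\HH\varnothing=-\infty$.

\subsection{SYS manifolds and the fibre class}

\begin{definition}[SYS manifolds]
A closed connected oriented manifold $M^n$, $n\ge3$, is \emph{SYS} if some class $[M]\frown(\alpha_1\smile\cdots\smile\alpha_{n-2})$ with $\alpha_i\in H^1(M;\Z)$ lies outside the image of the Hurewicz map $\pi_2(M)\to H_2(M;\Z)$.
\end{definition}

Let $\Omega^{k+2}$ be oriented and let $F:\Omega\to\R^k$ be smooth and proper. A regular fibre of $F$ is a closed oriented surface, possibly empty. Its class in $H_2(\Omega;\Z)$ is Poincar\'e dual to the pullback of the generator of $H^k_c(\R^k;\Z)$, so it does not depend on the regular value. We call it the \emph{fibre class}. Its overall sign will play no role.

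\subsection{Weighted scalar curvature}

For a Riemannian manifold $N$ and $f\in C^\infty(N)$, put $\Div_f\xi=\Div\xi-\langle\nabla f,\xi\rangle$ and $\Delta_f=\Div_f\nabla$. Perelman's weighted scalar curvature is
\[
\cS_N(f)=R_N+2\Delta f-|\nabla f|^2 .
\]
Expanding gives $\cS_N(f-\phi)=\cS_N(f)-2\Delta_f\phi-|\nabla\phi|^2$. Hence, for smooth $\psi,w>0$,
\begin{equation}\label{eq:weight}
\cS_N\bigl(f-\log(\psi w)\bigr)=\cS_N(f)-2\frac{\Delta_f\psi}{\psi}-2\frac{\Delta_fw}{w}+\Bigl|\nabla\log\frac\psi w\Bigr|^2 .
\end{equation}
Let $\Sigma\subset N$ be a hypersurface with unit normal $\nu$, second fundamental form $\mathrm{II}$ and mean curvature $H=\Div_\Sigma\nu$. The Gauss equation $R_N-R_\Sigma=2\Ric(\nu,\nu)+|\mathrm{II}|^2-H^2$ and the formula $\Delta_Nf-\Delta_\Sigma f=\nabla^2f(\nu,\nu)+H\partial_\nu f$ give
\begin{equation}\label{eq:gauss}
\cS_N(f)-\cS_\Sigma(f)=2(\Ric+\nabla^2f)(\nu,\nu)+|\mathrm{II}|^2-(H-\partial_\nu f)^2 .
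\end{equation}

\subsection{Regularity and stability of minimizers}

Let $f,\mu\in C^\infty(N^m)$. For a set $E\subset N$ of finite perimeter, let $P_f(E)=\int_{\partial^*E}e^{-f}\,d\HH^{m-1}$. If $E$ is precompact, let
\[
\cF(E)=P_f(E)-\int_E\mu\,e^{-f}.
\]

\begin{theorem}[Interior regularity]\label{thm:regularity}
Suppose that $E$ minimizes $\cF$ among the subsets of a precompact open set $U\subset N$. Then $E$ agrees almost everywhere with its essential support in $U$. For this representative, $\partial E\cap U=\Sigma\sqcup Z$, where $Z$ is closed in $U$,
\[
\dim_\HH Z\le m-8,
\]
and $E\setminus Z$ is a smooth codimension-zero submanifold of $U\setminus Z$ with boundary $\Sigma$.
\end{theorem}

This is the classical theory of De Giorgi, Simons and Federer. See \cite[Part III]{Mag12}, and \cite[Appendix A]{Eic09} or \cite[Theorem 2.2]{ZZ20} for the Riemannian statement. It covers the weighted case because $P_f$ is the perimeter of the metric $e^{-2f/(m-1)}g$.

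Let $\nu$ point out of $E$. The first and second variation formulas (cf.\ \cite[Section 3]{CL24}) say that $H-\partial_\nu f=\mu$ on $\Sigma$ and that, for all $\varphi\in C_c^\infty(\Sigma)$,
\[
\int_\Sigma|\nabla\varphi|^2e^{-f}\ge\int_\Sigma\bigl((\Ric+\nabla^2f)(\nu,\nu)+|\mathrm{II}|^2+\partial_\nu\mu\bigr)\varphi^2e^{-f}.
\]
By \eqref{eq:gauss}, this implies
\begin{equation}\label{eq:stability}
\int_\Sigma2|\nabla\varphi|^2e^{-f}\ge\int_\Sigma\bigl(\cS_N(f)-\cS_\Sigma(f)+\mu^2+2\partial_\nu\mu\bigr)\varphi^2e^{-f}.
\end{equation}

\section{The descent framework}

\subsection{Admissible functions and the descent datum}

\begin{definition}[Admissible functions]
Let $V\in C^\infty(N)$ with $\inf V>0$. A continuous function $h:N\to[-\infty,\infty]$ is \emph{$V$-admissible} if, on the open set where it is finite, it is smooth and satisfies
\[
2|\nabla h|\le\kappa\,(h^2+V)\qquad\text{for some constant }0<\kappa<1 .
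\]
The \emph{band} of $h$ is the closed set $B(h)=\overline{\{|h|<\infty\}}$.
\end{definition}

Thus $x\notin B(h)$ exactly when $h\equiv+\infty$ or $h\equiv-\infty$ near $x$. Admissibility is preserved by restriction to submanifolds.

\begin{lemma}\label{lem:admissible}
Let $h$ be $V$-admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every constant $c$ close enough to $0$, the function $h-c$ is $V$-admissible.
\item If $\eta\ge0$ is $W$-admissible and vanishes near $h^{-1}(0)$, then $h+\sgn(h)\eta$ is $(V+W)$-admissible.
\item For every large $T$ there is $\mu\in C^\infty(N)$ with $2|\nabla\mu|\le\mu^2+V$ on $N$ and $\pm\mu\ge T$ on $\{h=\pm\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The triangle inequality gives $\sqrt{h^2+V}\le\bigl(1+|c|/\sqrt{\inf V}\bigr)\sqrt{(h-c)^2+V}$.

(ii) The function equals $h$ near $h^{-1}(0)$ and equals $\pm(|h|+\eta)$ on $\{\pm h>0\}$. So it is continuous, and smooth where finite. Add the two gradient bounds and use $h^2+\eta^2\le(|h|+\eta)^2$.

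(iii) Assume $\kappa(T+1)^2\le T^2$. Let $\tau$ be a smooth odd function with $0\le\tau'\le1$ which is the identity on $[0,T]$ and constant on $[T+1,\infty]$. Put $\mu=\tau\circ h$. The gradient bound is clear where $|h|\le T$ or $|h|\ge T+1$. Elsewhere $2|\nabla\mu|\le\kappa(T+1)^2+V\le\mu^2+V$.
\end{proof}

\begin{definition}[The $m$-dimensional datum]
Let $m\ge2$ and $k=m-2$. A \emph{datum} $\cD=(N,f,h_1,\dots,h_k)$ consists of an oriented Riemannian $m$-manifold $N$, a function $f\in C^\infty(N)$, and functions $h_i:N\to[-\infty,\infty]$ such that:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} $B(h_1)\cap\dots\cap B(h_k)$ is compact;
\item\label{D2} each $h_i$ is $V_i$-admissible, for some functions $V_i$ with $\cS_N(f)>V_1+\dots+V_k$.
\end{enumerate}
By \ref{D1}, the map $h=(h_1,\dots,h_k):h^{-1}(\R^k)\to\R^k$ is proper. We write $[\cD]\in H_2(N;\Z)$ for the image of its fibre class.
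\end{definition}

An empty intersection of bands means the whole manifold. So a two-dimensional datum is a closed oriented surface with $\cS_N(f)>0$, and its class is $[N]$.

\subsection{Construction of the bubble}

\begin{proposition}\label{prop:bubble}
Let $f\in C^\infty(N)$ and let $h$ be $V$-admissible. Let $L\subset D\subset N$ be compact sets with $L\cap B(h)=\varnothing$, and put $L_\pm=L\cap\{h=\pm\infty\}$. There are a precompact open set $U\supset D$ and a relatively closed set $E\subset U$, with $\partial E\cap U=\Sigma\sqcup Z$ as in Theorem~\ref{thm:regularity}, such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $L_+\subset\Int E$ and $L_-\cap E=\varnothing$;
\item\label{A2} $\Sigma$ has bounded mean curvature;
\item\label{A3} for all $\varphi\in C_c^\infty(\Sigma)$,
\[
\int_\Sigma\Bigl(2|\nabla\varphi|^2+\bigl(\cS_\Sigma(f)-\cS_N(f)+V\bigr)\varphi^2\Bigr)e^{-f}\ge0 .
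\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose compact domains $A_\pm\subset\{h=\pm\infty\}$ with $L_\pm\subset\Int A_\pm$, and a precompact open set $U\supset D\cup A_+\cup A_-$. Extend the outer unit normal of $A_\pm$ to a smooth vector field $\xi_\pm$ with $|\xi_\pm|\le1$. Take $\mu$ from Lemma~\ref{lem:admissible}(iii), with $T>\sup_{A_\pm}|\Div_f\xi_\pm|$. By BV compactness and lower semicontinuity, $\cF$ has a minimizer $E$ among all subsets of $U$ of finite perimeter. We use the representative in Theorem~\ref{thm:regularity}. Then \ref{A2} follows from $H=\mu+\partial_\nu f$, and \ref{A3} follows from \eqref{eq:stability}.

For \ref{A1}, let $F\subset N$ have finite perimeter. Submodularity of the perimeter and the divergence theorem give
\[
P_f(F\cup A_\pm)-P_f(F)\le P_f(A_\pm)-P_f(F\cap A_\pm)\le\int_{A_\pm\setminus F}(\Div_f\xi_\pm)\,e^{-f}.
\]
Applying this to $F=E$ with $A_+$, and to $F=N\setminus E$ with $A_-$, we obtain
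\begin{align*}
0\le\cF(E\cup A_+)-\cF(E)&\le\int_{A_+\setminus E}(\Div_f\xi_+-\mu)\,e^{-f},\\
0\le\cF(E\setminus A_-)-\cF(E)&\le\int_{A_-\cap E}(\Div_f\xi_-+\mu)\,e^{-f}.
\end{align*}
Both integrands are negative, so $A_+\setminus E$ and $A_-\cap E$ are null sets. Since $E$ is its own essential support, \ref{A1} follows.
\end{proof}

\subsection{Construction of the shields}

The next proposition produces admissible functions that are infinite near a given small set. Its inequality \eqref{eq:cost} says that their cost is covered by the term $-2\Delta_fw/w$ in \eqref{eq:weight}.

\begin{proposition}[Shields]\label{prop:shields}
Let $\Sigma^d\subset\R^q$ be a submanifold, not necessarily closed, with bounded mean curvature vector $\vec H$. Let $f\in C^\infty(\Sigma)$ have bounded gradient, and let $\varepsilon>0$. For $1\le i\le l$, let $K_i$ be a compact subset of an open set $O_i\subset\R^q$, with $\dim_\HH K_i<d-5$. Then there are positive functions $w,W_1,\dots,W_l\in C^\infty(\Sigma)$ and continuous functions $\eta_i:\R^q\to[0,\infty]$ such that $\eta_i$ has support in $O_i$, $\eta_i=\infty$ near $K_i$, $\eta_i|_\Sigma$ is $W_i$-admissible, and
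\begin{equation}\label{eq:cost}
W_1+\dots+W_l\le\varepsilon-2\frac{\Delta_fw}{w}.
\end{equation}
\end{proposition}

\begin{proof}
All derivatives are taken along $\Sigma$. We first treat one pair $K\subset O$, and also arrange that $|\nabla\log w|$ is bounded. If $K=\varnothing$, take $w=1$, $W=\varepsilon$ and $\eta=0$. Otherwise $s=d-5$ is positive and $\HH^s(K)=0$. Fix $\delta>0$ and $\zeta\in C_c^\infty(O;[0,1])$ such that $\zeta=1$ on the open $\delta$-neighborhood $K_\delta$ of $K$.

Let $0<t<1$ be small; below, $C$ denotes constants independent of $t$ and of the cover. Cover $K$ by finitely many balls with centers $p_j\in K$ and radii $r_j>0$ such that $\sum_j(2r_j)^s\le t^2$. Define smooth functions on $\R^q$ by
\[
\rho_j=\sqrt{r_j^2+|x-p_j|^2},\qquad
u=\sum_j\frac{(2r_j)^s}{\rho_j^{s}},\qquad
v=t+\sum_j\frac{(2r_j)^s}{\rho_j^{s+2}},
\]
and set
\[
w=\sqrt v,\qquad W=\varepsilon-2\frac{\Delta_fw}{w},\qquad
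\eta=\begin{cases}\dfrac{10s\,\zeta w}{1-u}&\text{where }u<1,\\[1ex] \infty&\text{where }u\ge1.\end{cases}
\]
Since $|\nabla\rho_j|\le1$ and $\rho_j\ge r_j$, the function $|\nabla\log w|$ is bounded.

\emph{The weight.} Choose $\Lambda>0$ with $|\vec H|+|\nabla f|\le\Lambda$. Then
\[
\tfrac12\Delta_f\rho_j^2=d+\langle\vec H-\nabla f,x-p_j\rangle\ge d-\Lambda\rho_j .
\]
With $b=s+2=d-3$, it follows that
\[
\Delta_f\rho_j^{-b}=b\rho_j^{-b-2}\Bigl((b+2)|\nabla\rho_j|^2-\tfrac12\Delta_f\rho_j^2\Bigr)\le b\rho_j^{-b-2}(\Lambda\rho_j-1)\le b\Lambda^{b+2}.
\]
Thus $\Delta_fv\le Ct^2\le Ctv$. For small $t$ we conclude that
\begin{equation}\label{eq:gain}
W=\varepsilon-\frac{\Delta_fv}{v}+2|\nabla\log w|^2\ge\frac\varepsilon2+2|\nabla\log w|^2 .
\end{equation}

\emph{The shield.} Outside $K_\delta$ we have $u\le Ct^2$, so $u\le\frac12$ there for small $t$. Hence $\zeta=1$ near $\{u\ge1\}$, and $\eta$ is continuous with support in $O$. On the $j$th ball $\rho_j<2r_j$, so $u>1$. Hence $\eta=\infty$ near $K$.

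On $\Sigma\setminus K_\delta$ we have $|\nabla u|+|\nabla v|\le Ct^2$ and $t\le v\le Ct$. So $2|\nabla\eta|\le C\sqrt t\le W/2$ there for small $t$. On $\Sigma\cap K_\delta\cap\{u<1\}$, the Cauchy--Schwarz inequality gives
\[
|\nabla u|\le s\sum_j\frac{(2r_j)^s}{\rho_j^{s+1}}\le s\sqrt{uv}\le sw,
\qquad\text{so}\qquad\frac{|\nabla u|}{1-u}\le\frac\eta{10}.
\]
Using \eqref{eq:gain}, we find on this set
\[
2|\nabla\eta|\le2\eta|\nabla\log w|+\frac15\eta^2
\le\Bigl(\frac23+\frac15\Bigr)\eta^2+\frac32|\nabla\log w|^2
\le\frac9{10}(\eta^2+W).
\]
Thus $\eta|_\Sigma$ is $W$-admissible.

\emph{Several sets.} For $i=1,\dots,l$ in turn, apply the case just proved to $K_i\subset O_i$, with $\varepsilon/l$ in place of $\varepsilon$ and $f_i=f-2\log(w_1\cdots w_{i-1})$ in place of $f$. This is allowed because $f_i$ has bounded gradient. It yields $w_i$, $W_i$ and $\eta_i$. For $w=w_1\cdots w_l$, the product rule gives
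\[
\frac{\Delta_fw}{w}=\sum_{i=1}^l\frac{\Delta_{f_i}w_i}{w_i},
\]
and \eqref{eq:cost} follows. If $l=0$, take $w=1$.
\end{proof}

\section{Step of the descent}

\begin{proposition}\label{prop:step}
Let $\cD=(N,f,h_1,\dots,h_k)$ be a datum of dimension $m=k+2\ge3$. There is a datum $\widetilde\cD$ on an embedded hypersurface $\widetilde N\subset N$ such that $[\widetilde\cD]$ maps to $\pm[\cD]$ in $H_2(N;\Z)$.
\end{proposition}

We first construct the new functions, and then verify the topological and curvature conditions. By \ref{D1} there is a compact domain $D$ with $\bigcap_{i\le k}B(h_i)\subset\Int D$. By \ref{D2} there is $\varepsilon>0$ with
\begin{equation}\label{eq:margin}
\cS_N(f)>V_1+\dots+V_k+\varepsilon\qquad\text{on }D .
\end{equation}
The compact set $L=\partial D\cap\bigcap_{i<k}B(h_i)$ is disjoint from $B(h_k)$. Apply Proposition~\ref{prop:bubble} to $h_k$, $L$ and $D$ to obtain $E$, $\Sigma$ and $Z$. Orient $\Sigma$ as the boundary of $E$, and put $\Sigma^\circ=\Sigma\cap\Int D$.

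Let $G=(h_1,\dots,h_{k-1})$, defined on the open set where these functions are finite. Since $G$ is locally Lipschitz and $\dim_\HH Z\le m-8<k-1$, almost every $y\in\R^{k-1}$ satisfies $G^{-1}(y)\cap Z=\varnothing$. By Sard's theorem and Lemma~\ref{lem:admissible}(i), we can choose such a $y$ which is a regular value of $G$, $G|_\Sigma$ and $G|_{\partial D}$, and for which each $h_i-y_i$ is $V_i$-admissible. If $k=1$, then $Z=\varnothing$, $G$ maps $N$ to a point, and there is nothing to choose.

Embed $N$ isometrically in some $\R^q$. By \ref{A2} and the compactness of $D$, the mean curvature vector of $\Sigma^\circ$ in $\R^q$ is bounded, and so is $\nabla f$ on $\Sigma^\circ$. The open sets
\[
O_i=\R^q\setminus\{x\in D:h_i(x)=y_i\},\qquad i<k,
\]
cover the compact set $Z\cap D$. So we can write $Z\cap D=\bigcup_{i<k}K_i$ with $K_i\subset O_i$ compact. With $d=m-1$ we have $\dim_\HH K_i\le d-7$, so Proposition~\ref{prop:shields} applies to $\Sigma^\circ$ and gives $w$, $W_i$ and $\eta_i$. On $\Sigma^\circ$, define
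\[
\tilde h_i=(h_i-y_i)+\sgn(h_i-y_i)\,\eta_i,\qquad i<k .
\]
By Lemma~\ref{lem:admissible}(ii), $\tilde h_i$ is $(V_i+W_i)$-admissible.

\subsection{Preservation of topology}

\begin{lemma}\label{lem:compact}
The subset $Q=\bigcap_{i<k}B(\tilde h_i)$ of $\Sigma^\circ$ is compact.
\end{lemma}

\begin{proof}
The set $Q$ is closed in $\Sigma^\circ$ and lies in the compact set $(\Sigma\cup Z)\cap D$. It therefore suffices to show that every point $x$ of its closure in $N$ lies in $\Sigma^\circ$. For each $i<k$, the point $x$ is a limit of points where both $h_i$ and $\eta_i$ are finite. Hence $x\in B(h_i)$ and $x\notin K_i$. It follows that $x\notin Z$, so $x\in\Sigma$. If $x$ were in $\partial D$, it would be in $L$, which is disjoint from $\Sigma$ by \ref{A1}.
\end{proof}

Let $\widetilde N\supset Q$ be the interior of a compact domain $\widetilde D\subset\Sigma^\circ$. The restrictions of the $\tilde h_i$ to $\widetilde N$ satisfy \ref{D1}.

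\begin{lemma}\label{lem:class}
The fibre class of $\tilde h=(\tilde h_1,\dots,\tilde h_{k-1})$ maps to $\pm[\cD]$ in $H_2(N;\Z)$.
\end{lemma}

\begin{proof}
The set $Y=D\cap G^{-1}(y)$ is a compact oriented three-manifold with boundary $\partial Y\subset L$. It misses $Z$ and is transverse to $\Sigma$. We have $\tilde h^{-1}(0)=Y\cap\Sigma$, and $\tilde h=G-y$ near this set. So $Y\cap\Sigma$ is a regular fibre of $\tilde h$.

Put $\partial_+Y=\partial Y\cap L_+$, and let $c\in\R$ be a regular value of $h_k|_Y$. The fibre $h^{-1}(y,c)$ is contained in $\Int D$, hence in $Y$, and it is a regular fibre of $h$. By \ref{A1}, and because $h_k=\pm\infty$ near $L_\pm$, the compact three-manifolds $Y\cap E$ and $Y\cap\{h_k\ge c\}$ have boundaries
\[
\partial_+Y\sqcup(Y\cap\Sigma)\qquad\text{and}\qquad\partial_+Y\sqcup h^{-1}(y,c).
\]
So the two fibres are homologous when given their boundary orientations. These agree with the fibre orientations up to signs depending only on $m$.
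\end{proof}

\subsection{Construction of the next weight}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Lemmas~\ref{lem:compact} and~\ref{lem:class}, it remains to find a weight on $\widetilde N$ satisfying \ref{D2}. On each component of $\widetilde D$, let $\psi$ be a first eigenfunction of
\[
-2\Delta_f+\cS_\Sigma(f)-\cS_N(f)+V_k ,
\]
with Dirichlet condition if the component has boundary. We can take $\psi>0$ on $\widetilde N$. The eigenvalue is nonnegative by \ref{A3}, so
\[
\cS_\Sigma(f)-2\frac{\Delta_f\psi}{\psi}\ge\cS_N(f)-V_k .
\]
Put $\tilde f=f-\log(\psi w)$. By \eqref{eq:weight}, \eqref{eq:cost} and \eqref{eq:margin},
\[
\cS_{\widetilde N}(\tilde f)\ge\cS_N(f)-V_k-\varepsilon+\sum_{i<k}W_i>\sum_{i<k}(V_i+W_i).
\]
Hence $\widetilde\cD=(\widetilde N,\tilde f,\tilde h_1,\dots,\tilde h_{k-1})$ is the required datum.
\end{proof}

\subsection{The terminal surface}

\begin{proposition}\label{prop:spheres}
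The class of any datum is represented by a finite disjoint union of embedded spheres.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:step} and induction, we may assume $m=2$. Then $N$ is a closed oriented surface and $[\cD]=[N]$. For each component $\Gamma$ of $N$, the Gauss--Bonnet theorem gives
\[
0<\int_\Gamma\cS_N(f)=4\pi\chi(\Gamma)-\int_\Gamma|\nabla f|^2 ,
\]
so $\Gamma$ is a sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Let $k=n-2$. Choose $a>0$ with $ka^2<\sigma$, and then $\lambda>0$ with $4\lambda|\nabla\Phi_i|\le a$ for all $i$. Put $h_i=a\tan(\lambda\Phi_i)$ where $|\lambda\Phi_i|<\pi/2$, and $h_i=\pm\infty$ where $\pm\lambda\Phi_i\ge\pi/2$. Where $h_i$ is finite,
\[
2|\nabla h_i|=\frac{2\lambda|\nabla\Phi_i|}{a}\,(h_i^2+a^2)\le\frac12(h_i^2+a^2).
\]
So $(X,0,h_1,\dots,h_k)$ satisfies \ref{D2} with $V_i=a^2$. It satisfies \ref{D1} because $\Phi$ is proper. A regular fibre of $h$ is a regular fibre of $\Phi$, so Proposition~\ref{prop:spheres} completes the proof.
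\end{proof}

\end{document}
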